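# Short proofs of the lower bounds for the Steklov problem on a domain with a corner

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega$ be a planar domain whose boundary is smooth except for one straight corner of angle $\alpha$, with $\pi/\alpha\notin\mathbb Z$. Galkowski and Wang proved that (i) the Steklov eigenfunctions of $\Omega$ are not $o(\sigma_j^{-\pi/\alpha})$ in the interior, and (ii) moving a small hole in $\Omega$ can change the Steklov eigenvalues by an amount that is not $o(\sigma_j^{-2\pi/\alpha})$. We give short proofs of both results. The first rests on one explicit test function at the corner. The second adds the observation that the Dirichlet energy is a subharmonic function of the position of the hole. The proofs also give (i) at every interior point, and (ii) for holes of any radius and a dense set of positions.

## 1. Introduction

Let $U\subset\mathbb R^2\cong\mathbb C$ be a bounded, connected Lipschitz domain, and let $\mathcal H^U:H^{1/2}(\partial U)\to H^1(U)$ denote harmonic extension. The Dirichlet to Neumann (DtN) map $\Lambda^U=\partial_\nu\mathcal H^U$ is the self-adjoint operator on $L^2(\partial U)$ associated with the form

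$$E^U(f):=\int_U|\nabla\mathcal H^Uf|^2=\min\Big\{\int_U|\nabla v|^2:\ v\in H^1(U),\ v|_{\partial U}=f\Big\}.$$

Its spectrum consists of the Steklov eigenvalues $0=\sigma_0<\sigma_1\le\cdots\to\infty$ [AM]. We write $\{\phi_j\}$ for any corresponding orthonormal basis of eigenfunctions, and put $u_j:=\mathcal H^U\phi_j$.

Throughout, $0<\alpha<2\pi$, and $\Omega$ is a bounded Jordan domain whose boundary is smooth away from $0$. We assume that, for some $\delta>0$,

$$\Omega\cap B(0,\delta)=\{re^{i\theta}:\ 0<r<\delta,\ |\theta|<\alpha/2\}.$$

Up to a rotation, this class contains the domains $\Omega_\alpha$ of [GW]. The *exceptional angles* are $\mathcal E:=\{\pi/n:n=1,2,\dots\}$.

The first result concerns the eigenfunctions of $\Omega$. Its second assertion is [GW, Theorem 1.1].

**Theorem 1.1.** *Let $\alpha\notin\mathcal E$ and $x_0\in\Omega$. Then*

$$\limsup_{j\to\infty}\sigma_j^{\pi/\alpha}|u_j(x_0)|>0 .$$

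*In particular, $\limsup_{j\to\infty}\sigma_j^{\pi/\alpha}\|u_j\|_{L^2(B(x_0,r_0)\cap\Omega)}>0$ for every $r_0>0$.*

On smooth domains the $u_j$ decay in the interior faster than any power of $\sigma_j$ [HL]. What happens on other domains was asked in [CGGS, Open Question 10.5]. For curvilinear polygons, Galkowski, Malagutti and Wang [GMW] prove an upper bound that matches Theorem 1.1 up to an arbitrarily small loss in the exponent.

Eigenvalue asymptotics on curvilinear polygons were obtained in [LPPS] and sharpened in [GMW]. There the spectrum is determined by local boundary data up to an error $O(\sigma_j^{-2\pi/\alpha+0})$, where $\alpha$ is the largest angle. To show that this exponent is optimal, [GW] compares domains that differ only in the position of a hole. For $\epsilon>0$, set

$$Y:=\{y\in\Omega: d(y,\partial\Omega)>\epsilon\},\qquad U_y:=\Omega\setminus\overline{B(y,\epsilon)}\quad(y\in Y),$$

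and let $\sigma_j(y)$ be the Steklov eigenvalues of $U_y$.

**Theorem 1.2.** *Let $\alpha\notin\mathcal E$ and $\epsilon>0$, and let $(\lambda_j)$ be any real sequence. Then, for all $y$ in a dense subset of $Y$,*

$$\limsup_{j\to\infty}j^{2\pi/\alpha}|\sigma_j(y)-\lambda_j|>0 .$$

*In particular, for every $x_0\in Y$ there is $y_0\in Y$ such that*

$$\limsup_{j\to\infty}\big(\sigma_j(x_0)+\sigma_j(y_0)\big)^{2\pi/\alpha}\,|\sigma_j(x_0)-\sigma_j(y_0)|>0 .$$

**Remark 1.3.** If $d(x_0,\partial\Omega)>r_0>\epsilon$, then $x_0\in Y$. Thus Theorem 1.2 contains [GW, Theorem 1.2], and one may take $\epsilon_0=r_0$ there.

**Outline of the proof**

Put $\mu:=\pi/\alpha>\frac12$, so that $\alpha\notin\mathcal E$ means $\mu\notin\mathbb Z$. Both theorems follow from Lemma 2.3: if a boundary function $w$ behaves like $r^{\mu-1}$ at the corner, then

$$\sum_{j\ge n}|\langle w,\phi_j\rangle|^2\ \text{ is not }\ o(n^{1-2\mu}).\tag{1.1}$$

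To prove this, we write down a function that is concentrated at distance $h$ from the corner and is not orthogonal to $r^{\mu-1}$. By construction it equals $(h\Lambda)^m$ applied to a function of the same size, up to negligible errors. It therefore has little mass at frequencies far below $h^{-1}$, and Cauchy–Schwarz gives (1.1). Theorem 1.1 is the case where $w$ is the Poisson kernel, and it uses nothing beyond Section 2.

For Theorem 1.2, we average over the position of the hole. A mean value inequality for the energy and Ky Fan's principle give

$$\sum_{j\ge n}\Big(\operatorname*{avg}_{|t|=\rho}\sigma_j(x+t)-\sigma_j(x)\Big)\ \ge\ c\sum_{j\ge n}|\langle w,\phi_j\rangle|^2,\tag{1.2}$$

where $w$ is the normal derivative of the harmonic measure of the hole. Since (1.2) has no error term, (1.1) applies at once.

The closest earlier argument, and the only other proof known to us, is that of [GW]. The following ideas come from that paper:

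- the singularity $r^{\mu-1}$ is responsible for both bounds;
- $\Lambda$ acts explicitly on powers of $r$;
- one should bound a weighted spectral sum from below, using a relative trace for the eigenvalues, and then argue by contradiction.

In [GW], high powers of $\Lambda$ are applied to the singular function. This requires weighted regularity theory at the corner, the domains of fractional powers of $\Lambda$, and expansions of kernels with remainder estimates. Here the powers of $\Lambda$ fall on a test function of our choosing, and none of these tools is needed. The averaging also replaces the regularized trace formula and the capacity estimates of [GW].

Mellin integrals like those in Lemma 2.2 are a classical tool for the sloping beach problem (see [Eh] and its references). Detecting a singularity with a rescaled function that has little low frequency content is the standard wavelet method [Me]. Lemma 3.3 is an elementary relative of the plurisubharmonicity of energy on Teichmüller space, due to Tromba and Toledo (see [To]). None of these results is used below.

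## 2. The Dirichlet to Neumann map near the corner

In this section, $U$ is either $\Omega$ or one of the domains $U_y$, and $\Lambda=\Lambda^U$. We shrink $\delta$ so that $B(0,\delta)$ does not meet the hole.

### 2.1. Basic facts

By the trace theorem, $E^U(f)+\|f\|_{L^2}^2$ is comparable to $\|f\|_{H^{1/2}(\partial U)}^2$. Comparing by min–max with $1+|D|$ on one or two circles, and using $\sigma_0=0<\sigma_1$, we get

$$cj\le\sigma_j\le Cj.\tag{2.1}$$

We also need the behaviour at the corner of a positive harmonic function that vanishes on the sides.

**Lemma 2.1.** *Suppose that, near $0$, the function $G$ is positive and harmonic in $U$, continuous on $\overline U$, and zero on $\partial U$. Then $|\nabla G|=O(r^{\mu-1})$, and there is $a>0$ such that, on both sides of the corner,*

$$-\partial_\nu G=(a+o(1))\,r^{\mu-1}\qquad\text{as } r\to0.$$

*Proof.* Write $G(z)=g(z^\mu)$. Then $g$ is positive and harmonic in a half disc and vanishes on its diameter. By reflection, $g$ is smooth at $0$. By Hopf's lemma, its inward normal derivative there is positive. Since $|(z^\mu)'|=\mu r^{\mu-1}$, the chain rule gives both claims. ∎

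We apply this to the Green function $G(z,\cdot)$ of $U$. Since $\mu>\frac12$, the Poisson kernel $P_z:=-\partial_\nu G(z,\cdot)$ lies in $L^2(\partial U)$, and

$$\mathcal H^Uf(z)=\int_{\partial U}P_zf,\qquad P_z=(a_z+o(1))\,r^{\mu-1}\ \text{ as } r\to0,\qquad a_z>0.\tag{2.2}$$

### 2.2. A test function on the sector

We construct a chain of rapidly decreasing harmonic functions in which the Neumann data of each is the Dirichlet data of the previous one. Let $m:=\lceil\mu\rceil$.

**Lemma 2.2.** *Let $\alpha\notin\mathcal E$. There are real functions $f_0,\dots,f_m$ of $r>0$, and real harmonic functions $v_1,\dots,v_m$ of the polar coordinates $(r,\theta)\in(0,\infty)\times\mathbb R$, with the following properties.*

1. *For every $M$, the functions $f_k$, $v_k$ and $\nabla v_k$ are $O(\min(r,r^{-1})^M)$, locally uniformly in $\theta$.*
2. *On the rays $\theta=\pm\alpha/2$, where $\partial_\nu=\pm r^{-1}\partial_\theta$, we have $v_k=f_k$ and $\partial_\nu v_k=f_{k-1}$.*
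3. *$\int_0^\infty f_0(r)\,r^{\mu-1}dr\ne0$.*

*Proof.* For $q\in\mathbb C$, the harmonic function $r^{k-q}\cos((q-k)\theta)$ has boundary value $D_k(q)r^{k-q}$ and normal derivative $N_k(q)r^{k-1-q}$ on both rays, where

$$D_k(q):=\cos\frac{(q-k)\alpha}2,\qquad N_k(q):=(k-q)\sin\frac{(q-k)\alpha}2 .$$

With empty products equal to $1$, define

$$f_k(r):=\frac1{2\pi i}\int_{\operatorname{Re}q=0}e^{q^2}\,D_1\cdots D_k\,N_{k+1}\cdots N_m\;r^{k-q}\,dq,$$

$$v_k(r,\theta):=\frac1{2\pi i}\int_{\operatorname{Re}q=0}e^{q^2}\,D_1\cdots D_{k-1}\,N_{k+1}\cdots N_m\;r^{k-q}\cos((q-k)\theta)\,dq .$$

The integrands are entire and real for real $q$. In every vertical strip they decay like a Gaussian, locally uniformly in $\theta$. Hence the functions are real, the $v_k$ are harmonic, and (2) holds. Moving the contour far to the left or to the right gives (1).

By Mellin inversion and the identity $\mu\alpha/2=\pi/2$,

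$$\int_0^\infty f_0(r)\,r^{\mu-1}dr=e^{\mu^2}\prod_{k=1}^mN_k(\mu)=e^{\mu^2}\prod_{k=1}^m(k-\mu)\cos\frac{k\alpha}2 .$$

For $1\le k\le m$ we have $0<k\alpha/2<(\pi+\alpha)/2<3\pi/2$. So the $k$th factor can vanish only if $k=\mu$, which is excluded. This proves (3). ∎

### 2.3. A lower bound on spectral tails

We now rescale these functions into the corner to obtain the main estimate of the paper.

**Lemma 2.3.** *Let $\alpha\notin\mathcal E$. Suppose that $w\in L^2(\partial U)$ satisfies $w=(a+o(1))r^{\mu-1}$ as $r\to0$, with $a\ne0$. Then*

$$\limsup_{n\to\infty}\,n^{2\mu-1}\sum_{j\ge n}|\langle w,\phi_j\rangle|^2>0 .$$

*Proof.* Since $\Omega$ is simply connected, $\theta$ extends from the corner to a bounded, continuous branch of $\arg z$ on $\overline\Omega\setminus\{0\}$. For $0<h<1$, the functions $v_k(r/h,\theta)$ are then harmonic in $U$ and belong to $C^1(\overline U)$. On $\partial U$, put

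$$g_0:=f_0(r/h),\qquad g_k:=v_k(r/h,\theta)\quad(1\le k\le m).$$

On $\partial U\cap B(0,\delta)$ we have $h\Lambda g_k=g_{k-1}$ by Lemma 2.2(2). On the rest of $\partial U$, both sides are $O(h^\infty)$ by Lemma 2.2(1). Thus

$$h\Lambda g_k=g_{k-1}+O_{L^2}(h^\infty)\quad(1\le k\le m),\qquad \|g_k\|_{L^2}\le Ch^{1/2}\quad(0\le k\le m).\tag{2.3}$$

Rescaling, dominated convergence and Lemma 2.2(3) give

$$h^{-\mu}\langle w,g_0\rangle\longrightarrow 2a\int_0^\infty f_0(r)\,r^{\mu-1}dr\neq0\qquad\text{as }h\to0.\tag{2.4}$$

Let $\Pi:=1_{[0,1]}(h\Lambda)$. Since $\|h\Lambda\Pi\|\le1$, iterating (2.3) gives $\Pi g_0=(h\Lambda)^m\Pi g_m+O_{L^2}(h^\infty)$. Therefore

$$\langle w,g_0\rangle=\langle(I-\Pi)w,g_0\rangle+\langle(h\Lambda)^m\Pi w,g_m\rangle+O(h^\infty).$$

By Cauchy–Schwarz, (2.3) and (2.4), for all small $h$,

$$ch^{2\mu-1}\le\|(I-\Pi)w\|^2+\|(h\Lambda)^m\Pi w\|^2=\sum_j\min(1,h\sigma_j)^{2m}|\langle w,\phi_j\rangle|^2.\tag{2.5}$$

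By (2.1), $\min(1,h\sigma_j)^{2m}\le Ch^{2m}\sum_{1\le n\le\min(j,1/h)}n^{2m-1}$. So (2.5) implies

$$ch^{2\mu-1}\le h^{2m}\sum_{1\le n\le1/h}n^{2m-1}\sum_{j\ge n}|\langle w,\phi_j\rangle|^2 .$$

If the inner sum were $o(n^{1-2\mu})$, then, since $m>\mu$, the right side would be $o(h^{2\mu-1})$. This is a contradiction. ∎

## 3. Comparison of Dirichlet to Neumann maps as the hole moves

We identify $\partial U_y$ with $\partial\Omega\sqcup\partial B(0,\epsilon)$ by translating the circle. The operators $\Lambda_y:=\Lambda^{U_y}$ then act on a single $L^2$ space, and their forms $E_y$ have the common domain $H^{1/2}$. In this section all functions are real, $x\in Y$ is fixed, and $\{\phi_j\}$ is an orthonormal eigenbasis of $\Lambda_x$.

### 3.1. Sums of eigenvalue differences

We first check that moving the hole is a trace class perturbation.

**Lemma 3.1.** *There are $t_0,C>0$ and a Hilbert–Schmidt operator $T$ such that, for $|t|<t_0$ and $f\in H^{1/2}$,*

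$$|E_{x+t}(f)-E_x(f)|\le C|t|\,\|Tf\|^2\le C|t|\,E_x(f).$$

*In particular, $E_y(f)$ and $\sigma_j(y)$ are continuous functions of $y\in Y$.*

*Proof.* Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\overline{B(x,\epsilon)}$, and let $K:=\operatorname{supp}\nabla\chi\Subset U_x$. For small $t\in\mathbb C$, the map $z\mapsto z+t\chi(z)$ is a diffeomorphism from $U_x$ to $U_{x+t}$ that respects our identification of the boundaries. Hence

$$E_{x+t}(f)=\min_{v|_{\partial U_x}=f}\int_{U_x}A_t\nabla v\cdot\nabla v,$$

where the matrix $A_t=I+O(|t|)$ is symmetric and equals $I$ outside $K$.

Let $u:=\mathcal H^{U_x}f$. For an upper bound, take $v=u$. For a lower bound, note that every admissible $v$ satisfies

$$A_t\nabla v\cdot\nabla v\ge2\nabla v\cdot\nabla u-A_t^{-1}\nabla u\cdot\nabla u,\qquad\int_{U_x}\nabla v\cdot\nabla u=E_x(f).$$

Together these give

$$\int_K(I-A_t^{-1})\nabla u\cdot\nabla u\le E_{x+t}(f)-E_x(f)\le\int_K(A_t-I)\nabla u\cdot\nabla u .$$

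This proves the estimate with $Tf:=\nabla u|_K\in L^2(K;\mathbb R^2)$.

By (2.2), $T$ has kernel $\nabla_zP_z(s)$. Fix $z_0\in U_x$. Since $z\mapsto P_z(s)$ is positive and harmonic, Harnack's inequality gives $|\nabla_zP_z(s)|\le CP_{z_0}(s)$ for $z\in K$. As $P_{z_0}\in L^2$, the operator $T$ is Hilbert–Schmidt. Continuity of $\sigma_j$ follows by min–max. ∎

Next we use Ky Fan's principle [Fa]: $\sum_{j<n}\sigma_j(y)\le\sum_{j<n}E_y(e_j)$ for any orthonormal $e_0,\dots,e_{n-1}\in H^{1/2}$. For a trace class perturbation, it yields the opposite inequality for the tails.

**Lemma 3.2.** *For $|t|<t_0$ and $n\ge0$, both series below converge, and*

$$\sum_{j\ge n}\big(\sigma_j(x+t)-\sigma_j(x)\big)\ge\sum_{j\ge n}\big(E_{x+t}(\phi_j)-E_x(\phi_j)\big).$$

*Proof.* By Lemma 3.1, $E_{x+t}-E_x$ is the form of a bounded self-adjoint operator $\mathscr D$ with $-CT^*T\le\mathscr D\le CT^*T$. So $\mathscr D$ is trace class. Let $\{\phi_j'\}$ be an orthonormal eigenbasis of $\Lambda_{x+t}$. Ky Fan's principle, applied once at $x$ and once at $x+t$, gives

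$$\sum_{j<n}\langle\mathscr D\phi_j',\phi_j'\rangle\le\sum_{j<n}\big(\sigma_j(x+t)-\sigma_j(x)\big)\le\sum_{j<n}\langle\mathscr D\phi_j,\phi_j\rangle .$$

As $n\to\infty$, both outer sums tend to $\operatorname{tr}\mathscr D$. Hence

$$\sum_j\big(\sigma_j(x+t)-\sigma_j(x)\big)=\sum_j\langle\mathscr D\phi_j,\phi_j\rangle.$$

Subtracting the right-hand inequality from this identity proves the lemma. ∎

### 3.2. A mean value inequality for the energy

Let $\omega$ be the harmonic function in $U_x$ that equals $1$ on $\partial B(x,\epsilon)$ and $0$ on $\partial\Omega$, and put $w:=\partial_\nu\omega$. By Lemma 2.1, $w$ satisfies the hypotheses of Lemma 2.3. We show that $E_y(f)$ is subharmonic in $y$, with a gain measured by $\langle w,f\rangle$.

**Lemma 3.3.** *Suppose that $\Omega\subset B(x,R)$ and $0<\rho<d(x,\partial\Omega)-\epsilon$. Then, for all $f$ in the domain of $\Lambda_x$,*

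$$\operatorname*{avg}_{|t|=\rho}E_{x+t}(f)-E_x(f)\ge\frac{\rho^2}{4\pi R^2}\langle w,f\rangle^2 .$$

*Proof.* **Step 1: a harmonic function on $U_{x+t}$.** Let $u:=\mathcal H^{U_x}f$ and $\zeta:=z-x$. Expanding $u$ in an annulus around the hole, write $u=u^++u^-$, where $u^+$ is harmonic in all of $\Omega$ and

$$u^-=\beta\log|\zeta|+\operatorname{Re}\sum_{k\ge1}b_k\zeta^{-k}$$

is harmonic in $|\zeta|>\epsilon$. Computing the flux of $u$ through the circle, and then using Green's formula with $\omega$, we find

$$-2\pi\beta=\int_{\partial B(x,\epsilon)}\Lambda_xf=\langle w,f\rangle.\tag{3.1}$$

For $|t|=\rho$, the function $v_t(z):=u^+(z)+u^-(z-t)$ is harmonic in $U_{x+t}$. Put

$$d_t^+(z):=u^+(z+t)-u^+(z),\qquad d_t^-(z):=u^-(z-t)-u^-(z).$$

Then $d_t^+$ is harmonic near $\overline{B(x,\epsilon)}$, and $d_t^-$ is harmonic near $\mathbb C\setminus\Omega$. Moreover,

$$v_t(\cdot+t)=u+d_t^+\ \text{ near }\partial B(x,\epsilon),\qquad v_t=u+d_t^-\ \text{ near }\partial\Omega.$$

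Let $d_t$ be the function on $\partial U_x$ that equals $d_t^+$ on the circle and $d_t^-$ on $\partial\Omega$. Let $n_t$ consist of the corresponding normal derivatives, with $\nu$ pointing out of $U_x$. The last display shows that $v_t\in H^1(U_{x+t})$ has boundary value $f+d_t$, and that

$$\Lambda_{x+t}(f+d_t)=\Lambda_xf+n_t .$$

**Step 2: averaging.** With $g:=f+d_t$, the inequality $E_{x+t}(f-g)\ge0$ reads

$$E_{x+t}(f)\ge\langle\Lambda_{x+t}g,2f-g\rangle=\langle\Lambda_xf+n_t,f-d_t\rangle .$$

By the mean value property of $u^\pm$, both $d_t$ and $n_t$ have average zero over $|t|=\rho$. Hence

$$\operatorname*{avg}_{|t|=\rho}E_{x+t}(f)-E_x(f)\ge-\operatorname*{avg}_{|t|=\rho}\langle n_t,d_t\rangle.\tag{3.2}$$

For $|\zeta|>\epsilon+\rho$ we have $d_t^-=\operatorname{Re}F_t$, where $F_t=-\beta t\zeta^{-1}+O(\zeta^{-2})$ is holomorphic. Since $\nu$ points into the hole and into $\mathbb C\setminus\Omega$, Green's formula gives

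$$-\langle n_t,d_t\rangle=\int_{B(x,\epsilon)}|\nabla d_t^+|^2+\int_{\mathbb C\setminus\Omega}|\nabla d_t^-|^2\ge\int_{|\zeta|>R}|F_t'|^2\ge\frac{\pi\beta^2\rho^2}{R^2}.$$

The last step uses the orthogonality of the powers of $\zeta$ on circles. Combining this with (3.1) and (3.2) proves the lemma. ∎

## 4. Proofs of the main theorems

*Proof of Theorem 1.1.* By (2.2), the function $w=P_{x_0}$ satisfies the hypotheses of Lemma 2.3, and $|\langle w,\phi_j\rangle|=|u_j(x_0)|$. Suppose that $u_j(x_0)=o(\sigma_j^{-\mu})$. Then (2.1) and $2\mu>1$ give

$$\sum_{j\ge n}|\langle w,\phi_j\rangle|^2=o(n^{1-2\mu}),$$

contradicting Lemma 2.3. The second assertion follows because $|u_j(x_0)|\le C\|u_j\|_{L^2(B(x_0,r_0)\cap\Omega)}$ by the mean value property. ∎

*Proof of Theorem 1.2.* Suppose that there is a non-empty open set $V\subset Y$ such that

$$j^{2\mu}(\sigma_j(y)-\lambda_j)\to0\qquad\text{for every }y\in V.$$

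The sets

$$\{y\in V:\ j^{2\mu}|\sigma_j(y)-\lambda_j|\le M\text{ for all }j\ge1\},\qquad M=1,2,\dots,$$

cover $V$, and they are closed in $V$ by Lemma 3.1. By Baire's theorem, one of them contains a closed disc $\overline{B(x,\rho)}$. Shrink $\rho$ so that Lemmas 3.2 and 3.3 apply at $x$ with $|t|=\rho$. By dominated convergence,

$$\operatorname*{avg}_{|t|=\rho}\sigma_j(x+t)-\sigma_j(x)=o(j^{-2\mu}).\tag{4.1}$$

Now average Lemma 3.2 over $|t|=\rho$, with $n\ge1$. The averages may be taken term by term, because the terms on the left are bounded by $2Mj^{-2\mu}$ and those on the right by $C\|T\phi_j\|^2$, and both bounds are summable. Applying Lemma 3.3 to each $\phi_j$, and then (4.1), we obtain

$$\frac{\rho^2}{4\pi R^2}\sum_{j\ge n}\langle w,\phi_j\rangle^2\le\sum_{j\ge n}\Big(\operatorname*{avg}_{|t|=\rho}\sigma_j(x+t)-\sigma_j(x)\Big)=o(n^{1-2\mu}).$$

This contradicts Lemma 2.3 on $U_x$ and proves the first assertion. For the second, take $\lambda_j=\sigma_j(x_0)$ and use (2.1). ∎
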